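\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bA}{\mathbf A}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Pc}{\mathcal P_2}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Wc}{\mathcal W_2}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the viscosity characterization\\ for controlled stochastic McKean-Vlasov dynamics}
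\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof, under the original assumptions, of the theorem of Pham and Wei that the value function of a McKean-Vlasov control problem with common noise is the unique viscosity solution of the lifted Bellman equation. The dynamic programming principle and the viscosity property are both read off the Euler scheme. Uniqueness follows by restricting sup-convolutions to finite Gaussian mixtures, on which the equation is finite-dimensional and has constant coefficients up to a small error. We use no measurable selection theorem, no It\^o formula for measures and no Crandall-Ishii lemma. The lifted Hamiltonian contains an auxiliary random variable, on whose choice it depends when there is idiosyncratic noise. We show that the theorem is false for every fixed choice, and we prove it with this variable running through independent Gaussian copies.
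\end{abstract}

\section{Introduction}

Consider in $\R^d$ the controlled equation
\begin{equation}\label{sde}
dX_s=b(X_s,\rho_s,\alpha_s)\,ds+\sigma(X_s,\rho_s,\alpha_s)\,dB_s+\sigma_0(X_s,\rho_s,\alpha_s)\,dW^0_s,\qquad X_t=\xi,
\end{equation}
in which $\rho_s$ is the conditional law of $X_s$ given the common noise $W^0$, and the control $\alpha$ is adapted to $W^0$. The cost to be minimized is
\begin{equation}\label{cost}
J(t,\xi,\alpha)=\E\Big[\int_t^T f(X_s,\rho_s,\alpha_s)\,ds+g(X_T,\rho_T)\Big].
\end{equation}
This models a planner who steers a large population in a random environment. The main theorem of Pham and Wei \cite[Theorem 4.1]{PW} identifies the value function as the only continuous viscosity solution with quadratic growth of a Bellman equation, viscosity solutions being defined through the lift to a Hilbert space $L^2$ of random variables. Their proof constructs a jointly measurable flow of conditional laws and obtains dynamic programming by measurable selection. It then applies an It\^o formula in $L^2$. Uniqueness is taken from \cite[Theorem 3.50]{FGS}, which rests on the Hilbert space version \cite{L89} of the Crandall-Ishii lemma \cite{CIL}.

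One point of the statement has to be repaired. In \cite{PW} the noise $B$ enters the Hamiltonian through a centred variable $N$ of unit variance, independent of $\xi$ and otherwise unspecified. For general test functions the Hamiltonian depends on $N$, and Section \ref{sec:N} shows that the theorem fails for every fixed choice of $N$. We therefore impose the viscosity inequalities in the limit along independent Gaussian copies of $N$. The assumptions, the test functions and the uniqueness class are those of \cite{PW}. The inequalities are also theirs whenever the choice of $N$ is immaterial; in particular, for $\sigma=0$ our theorem is exactly theirs.

Cosso et al.\ \cite{CGKPR} already remarked that the viscosity property of the lifted value function had not been clarified, and later work has mostly turned to other notions of solution. Particle approximations and variational principles on the Wasserstein space are used in \cite{CGKPR,CTQ,BCEQTZ}. In \cite{BEZ,DJS,BEHZ} the common noise is carried by an additional finite-dimensional variable; \cite{BEHZ} reaches a smooth coefficient $\sigma_0(x,\mu)$ in dimension one by a Crandall-Ishii argument. These papers need stronger assumptions on the coefficients than \cite{PW}. The lifted equation without idiosyncratic noise is studied in \cite{GMS}. The closest result in generality is that of Zhou, Touzi and Zhang \cite{ZTZ}, who treat Lipschitz data without the Crandall-Ishii lemma, on a space of processes and with test functions that have a singular component. A general dynamic programming principle is proved by measurable selection in \cite{DPT}.

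Our proof has two main ideas. For existence, we multiply the increments of $B$ in the Euler scheme by random signs. This does not change the laws, but it turns the idiosyncratic noise into a martingale with values in $L^2$, so that a Taylor expansion suffices. For uniqueness, we freeze the coefficients at a finitely supported measure. The frozen dynamics preserve finite Gaussian mixtures: $W^0$ moves the means and $B$ increases the covariances. In these finitely many parameters the coefficients are constant, so a subsolution can be mollified and used to test a supersolution.

Several ingredients are borrowed. Approximation by step controls is Krylov's route to dynamic programming \cite{K80}. Smoothing one side of the comparison goes back to Lions \cite{L83}, and the mollification of subsolutions of Bellman equations is familiar from \cite{K00}. Sup-convolutions are those of \cite{LL}. Our mixture parameters play the part of the additional variable in \cite{BEZ,DJS,BEHZ}. Apart from standard stochastic calculus, the only theorem we quote is Stegall's variational principle \cite{St}, in a law-invariant form found in \cite{BL}.

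Section 2 sets up the control problem, and Section 3 proves the dynamic programming principle. Section 4 states and proves the viscosity characterization. Section 5, which the proof does not use, contains two examples on the role of $N$.

\section{Conditional McKean-Vlasov control problem}

The probability space carries independent Brownian motions $W^0$ in $\R^m$ and $B$ in $\R^n$. It has, as a further independent factor, an atomless Polish probability space $(\tilde\Omega,\Gc,\tilde{\mathbb P})$. We write $L^2=L^2(\Gc;\R^d)$, with scalar product $\la\cdot,\cdot\ra$ and norm $\|\cdot\|$, and use the same norm for matrix-valued variables. The law of $\xi$ is $\Lc(\xi)$. The space $\Pc$ of probability measures on $\R^d$ with finite second moment $\|\mu\|^2$ carries the Wasserstein distance $\Wc$. A function $u$ on $\Pc$ is identified with its lift $u(\xi)=u(\Lc(\xi))$.

\begin{Remark}\label{rem}
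(a) For $\mu\in\Pc$ and $\eta\in L^2$,
\[
\inf\{\|\xi-\eta\|:\ \Lc(\xi)=\mu\}=\Wc(\mu,\Lc(\eta)).
\]
If $\eta$ takes finitely many values, an optimal coupling can be built on its level sets, which are atomless. The general case follows because both sides are $1$-Lipschitz in $\eta$.

(b) Stegall's theorem \cite{St} says that a continuous function, bounded above on a closed ball of a Hilbert space, attains its maximum there after a suitable linear perturbation of arbitrarily small norm. Let $\Phi$ be continuous on $L^2$ with $\Phi(\xi)\le C-\|\xi\|^2$. Taking a large ball, we find arbitrarily small $\beta\in L^2$ such that $\Phi-\la\beta,\cdot\ra$ has a global maximum point $\hat\xi$, and $\hat\xi$ stays bounded as $\beta\to0$. If $\Phi$ is a lift, then by (a) and $-2\la\beta,\xi\ra=\|\xi\|^2+\|\beta\|^2-\|\xi+\beta\|^2$, the maximal value depends only on $\Lc(\beta)$. Hence $(\hat\xi,\beta)$ may be replaced by any pair with the same joint law.
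\end{Remark}

\noindent$\bullet$ \emph{Controls.} The set $\Ac$ consists of the processes with values in a Polish space $\bA$ that are progressive for the completed filtration $(\Fc^0_s)$ of $W^0$.

\medskip
\noindent$\bullet$ \emph{Assumptions.} For some constant $C$ and all values of the arguments:

\medskip
\noindent\textbf{(H1)} Each $\gamma\in\{b,\sigma,\sigma_0\}$ is continuous in $a$, and
\[
|\gamma(0,\delta_0,a)|\le C,\qquad |\gamma(x,\mu,a)-\gamma(x',\mu',a)|\le C\big(|x-x'|+\Wc(\mu,\mu')\big).
\]
\textbf{(H2)} Each $\gamma\in\{f,g\}$ is continuous, $|\gamma(x,\mu,a)|\le C(1+|x|^2+\|\mu\|^2)$, and
\[
|\gamma(x,\mu,a)-\gamma(x',\mu',a)|\le C\big(1+|x|+|x'|+\|\mu\|+\|\mu'\|\big)\big(|x-x'|+\Wc(\mu,\mu')\big).
\]
For $\xi\in L^2$ we abbreviate $b(\xi,\Lc(\xi),a)$ to $b(\xi,a)$, and likewise for $\sigma,\sigma_0$. These maps are Lipschitz with linear growth for the norm $\|\cdot\|$, uniformly in $a$. The functions $\hat f(\mu,a)=\int f(x,\mu,a)\mu(dx)$ and $\hat g(\mu)=\int g(x,\mu)\mu(dx)$ are continuous and satisfy, uniformly in $a$,
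\begin{equation}\label{lip}
|\psi(\mu)|\le C(1+\|\mu\|^2),\qquad |\psi(\mu)-\psi(\mu')|\le C(1+\|\mu\|+\|\mu'\|)\,\Wc(\mu,\mu').
\end{equation}

\noindent$\bullet$ \emph{Value function.} For $\xi\in L^2$ and $\alpha\in\Ac$, the usual contraction argument gives a unique solution of \eqref{sde}, with $\E\sup_s|X_s|^2\le C(1+\|\xi\|^2)$. The process $\rho$ is continuous and $(\Fc^0_s)$-adapted. Conditioning on $W^0$ in \eqref{cost}, we have
\[
v(t,\xi):=\inf_{\alpha\in\Ac}J(t,\xi,\alpha)=\inf_{\alpha\in\Ac}\E\Big[\int_t^T\hat f(\rho_s,\alpha_s)\,ds+\hat g(\rho_T)\Big].
\]
Two solutions satisfy $\E\Wc^2(\rho_s,\rho'_s)\le\E|X_s-X'_s|^2$. So It\^o's isometry, Gronwall's lemma and \eqref{lip} give, with $R=1+\|\xi\|+\|\xi'\|$,
\begin{equation}\label{stab}
|J(t,\xi,\alpha)|\le C(1+\|\xi\|^2),\qquad |J(t,\xi,\alpha)-J(t',\xi',\alpha)|\le CR\big(\|\xi-\xi'\|+R|t-t'|^{1/2}\big).
\end{equation}
The same bounds hold for $v$, which is therefore continuous with quadratic growth.

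\section{Dynamic programming}

\subsection{The Euler scheme}

Let $\pi=\{t=t_0<\dots<t_\ell=T\}$ be a partition, with steps $\Delta_j=t_{j+1}-t_j$ and mesh $|\pi|$. Let $\Ac_\pi$ be the set of controls that are constant on each $[t_j,t_{j+1})$. For $\alpha\in\Ac_\pi$, the Euler scheme $X^\pi$ solves \eqref{sde} with the coefficients frozen on $[t_j,t_{j+1})$ at their values at $t_j$. The conditional laws $\rho^\pi_j$ of $X^\pi_{t_j}$ satisfy
\begin{equation}\label{chain}
\rho^\pi_{j+1}=F_j\big(\rho^\pi_j,\alpha_{t_j},W^0_{t_{j+1}}-W^0_{t_j}\big),
\end{equation}
where
\[
F_j(\mu,a,y)=\Lc\big(\xi+b(\xi,a)\Delta_j+\sqrt{\Delta_j}\,\sigma(\xi,a)N+\sigma_0(\xi,a)y\big)
\]
for $\xi$ of law $\mu$ and an independent standard Gaussian vector $N$. The map $F_j$ is continuous, and $C(1+|y|)$-Lipschitz in $\mu$. Put
\[
J^\pi(t,\mu,\alpha)=\E\Big[\sum_{j<\ell}\hat f(\rho_j^\pi,\alpha_{t_j})\Delta_j+\hat g(\rho^\pi_\ell)\Big],
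\]
and define $v^\pi$ by $v^\pi(T,\cdot)=\hat g$ and
\begin{equation}\label{rec}
v^\pi(t_j,\mu)=\inf_{a\in\bA}\Big\{\hat f(\mu,a)\Delta_j+\E\,v^\pi\big(t_{j+1},F_j(\mu,a,W^0_{t_{j+1}}-W^0_{t_j})\big)\Big\}.
\end{equation}

\begin{Lemma}\label{lem:euler}
\emph{(i)} For $\alpha\in\Ac_\pi$, the sequence $S^\pi_j=\sum_{i<j}\hat f(\rho^\pi_i,\alpha_{t_i})\Delta_i+v^\pi(t_j,\rho^\pi_j)$ is a submartingale, and $v^\pi(t,\mu)=\inf_{\Ac_\pi}J^\pi(t,\mu,\cdot)$.

\emph{(ii)} $v^\pi(t,\Lc(\xi))\to v(t,\xi)$ as $|\pi|\to0$. In particular $v$ is a function on $[0,T]\times\Pc$. The functions $v^\pi(t,\cdot)$ and $v(t,\cdot)$ satisfy \eqref{lip} with a constant independent of $t$ and $\pi$.
\end{Lemma}

\noindent\textbf{Proof.} \textbf{1.} By backward induction, each $v^\pi(t_j,\cdot)$ satisfies \eqref{lip} with some constant, and the expression in braces in \eqref{rec} is continuous in $(\mu,a)$. The submartingale property follows from \eqref{chain} and \eqref{rec}, and gives $v^\pi\le J^\pi$. Conversely, fix a dense sequence in $\bA$. Its first element that is $\eps$-optimal in \eqref{rec} is a Borel function of $\mu$. Using it as a feedback gives $J^\pi\le v^\pi+\ell\eps$.

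\smallskip
\noindent\textbf{2.} Let $X$ be driven by $\alpha\in\Ac$ and $X^\pi$ by $\alpha^\pi\in\Ac_\pi$. It\^o's isometry and Gronwall's lemma give
\begin{equation}\label{err}
\sup_s\E|X_s-X^\pi_s|^2\le C|\pi|(1+\|\xi\|^2)+C\sum_{\gamma=b,\sigma,\sigma_0}\E\int_t^T|\gamma(X_s,\rho_s,\alpha_s)-\gamma(X_s,\rho_s,\alpha^\pi_s)|^2ds.
\end{equation}
Taking $\alpha=\alpha^\pi$ yields $|J-J^\pi|\le C|\pi|^{1/2}(1+\|\xi\|^2)$ on $\Ac_\pi$, so $\liminf v^\pi\ge v$.

Any $\alpha\in\Ac$ is a limit in $ds\otimes d\mathbb P$-measure of controls $\alpha^\pi\in\Ac_\pi$ as $|\pi|\to0$. Indeed, by separability we may assume that $\alpha$ takes finitely many values. We approximate their indicator processes by backward time averages, sample these on $\pi$, and select the value with the largest sample. For such $\alpha^\pi$, the right side of \eqref{err} tends to $0$ by dominated convergence. By \eqref{lip} and dominated convergence again, the running and terminal costs converge in $L^1$. Hence $\limsup v^\pi\le v$.

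Finally, \eqref{stab} with $t=t'$ holds for $J^\pi$, uniformly in $\pi$, by the same proof as for $J$. This gives the last assertion. \qed

\subsection{Dynamic programming principle}

\begin{Proposition}\label{dpp}
For $(t,\mu)\in[0,T]\times\Pc$ and $\alpha\in\Ac$, the process
\[
S^\alpha_s=\int_t^s\hat f(\rho_r,\alpha_r)\,dr+v(s,\rho_s),\qquad t\le s\le T,
\]
is a continuous submartingale. With $\theta$ ranging over the $(\Fc^0_s)$-stopping times with values in $[t,T]$,
\[
v(t,\mu)=\inf_{\alpha\in\Ac}\inf_\theta\E S^\alpha_\theta=\inf_{\alpha\in\Ac}\sup_\theta\E S^\alpha_\theta .
\]
\end{Proposition}

\noindent\textbf{Proof.} Fix $s<s'$. Take partitions containing $s$ and $s'$, with $|\pi|\to0$, and $\alpha^\pi\to\alpha$ as above. By \eqref{err} and Lemma \ref{lem:euler}(ii), the values of $S^\pi$ at these two times converge in $L^1$ to $S^\alpha_s$ and $S^\alpha_{s'}$. So $S^\alpha$ is a submartingale. It is continuous because $v$ and $\rho$ are. Optional sampling gives $v(t,\mu)\le\E S^\alpha_\theta\le\E S^\alpha_T=J(t,\mu,\alpha)$, and we take the infimum over $\alpha$. \qed

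\medskip
Take $\theta=t+h$, and apply Lemma \ref{lem:euler} on $[t,t+h]$ with terminal cost $v(t+h,\cdot)$, which satisfies \eqref{lip}. If $\pi$ divides $[t,t+h]$ into $\ell$ steps of length $\Delta=h/\ell$, we obtain
\begin{equation}\label{ddpp}
v(t,\mu)=\lim_{\ell\to\infty}\ \inf_{\alpha\in\Ac_\pi}\E\Big[\sum_{j<\ell}\hat f(\rho^\pi_j,\alpha_{t_j})\Delta+v(t+h,\rho^\pi_\ell)\Big].
\end{equation}

\section{Bellman equation and viscosity solutions}

\subsection{Dynamic programming equation}

For a bounded symmetric operator $Q$ we write $Q[\eta]=\la Q\eta,\eta\ra$, summing over the columns if $\eta$ is a matrix. Let $N$ be a centred $\R^n$-valued variable on $\tilde\Omega$ with identity covariance, independent of $\xi$. Set
\[
H^a_N(\xi,P,Q)=\hat f(\xi,a)+\la P,b(\xi,a)\ra+\tfrac12Q[\sigma_0(\xi,a)]+\tfrac12Q[\sigma(\xi,a)N],\qquad H_N=\inf_{a\in\bA}H^a_N .
\]
The Bellman equation of \cite{PW}, in its lifted form, is
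\begin{equation}\label{hjb}
-\partial_tu-H_N(\xi,Du,D^2u)=0\ \text{ on }[0,T)\times L^2,\qquad u(T,\cdot)=\hat g .
\end{equation}
A \emph{test function} is a continuous function $\varphi$ on $[0,T]\times L^2$, not necessarily a lift, for which $\partial_t\varphi$ and the Fr\'echet derivatives $D\varphi$, $D^2\varphi$ exist and are continuous for $t<T$. A sequence $(N_k)_{k\ge1}$ of independent standard Gaussian vectors on $\tilde\Omega$ is \emph{admissible at $\xi$} if it is independent of $\xi$.

\begin{Definition}\label{def}
A continuous function $u$ on $[0,T]\times\Pc$ is a viscosity subsolution of \eqref{hjb} if $u(T,\cdot)\le\hat g$ and
\[
\liminf_{k\to\infty}\big(\partial_t\varphi+H_{N_k}(\xi,D\varphi,D^2\varphi)\big)(t,\xi)\ge0
\]
whenever $\varphi$ is a test function, $u-\varphi$ has a maximum at $(t,\xi)\in[0,T)\times L^2$, and $(N_k)$ is admissible at $\xi$. It is a supersolution if $u(T,\cdot)\ge\hat g$ and the corresponding $\limsup$ is $\le0$ at minima. It is a solution if it is both. When $\sigma=0$, no sequence is needed and the inequalities are required at every $\xi$.
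\end{Definition}

\begin{Remark}
These are the inequalities of \cite[Definition 4.1]{PW} whenever $H_N(\xi,D\varphi,D^2\varphi)$ does not depend on $N$. This is so for all test functions if $\sigma=0$. It is also so for test functions that are lifts of smooth functions on $\Pc$, for which $H_N$ is the Hamiltonian on the Wasserstein space \cite[Section 4]{PW}. Every law has representatives with an admissible sequence, but not every $\xi$ has one: if $\xi$ generates $\Gc$, there is no $N$ at all. A function that satisfies the inequalities of \cite{PW} for every $N$ satisfies ours, so the comparison result below applies to it as well.
\end{Remark}

\begin{Theorem}\label{main}
Under \emph{\textbf{(H1)}} and \emph{\textbf{(H2)}}, the value function $v$ is a viscosity solution of \eqref{hjb}. It is the only continuous one that satisfies $|u(t,\mu)|\le C(1+\|\mu\|^2)$ for some $C$.
\end{Theorem}

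The next two subsections prove the two assertions.

\subsection{Viscosity property}

Clearly $v(T,\cdot)=\hat g$. Fix $(t,\xi)$ with $t<T$, a sequence $(N_k)$ admissible at $\xi$ (take $N_k=0$ if $\sigma=0$), and a test function $\varphi$. Put $P=D\varphi(t,\xi)$, $Q=D^2\varphi(t,\xi)$ and $q(\eta)=\la P,\eta\ra+\frac12Q[\eta]$. Constants may depend on $\xi$ and $\varphi$, but not on $h$, $\ell$ or $\alpha$.

\smallskip
\noindent\textbf{1.} \emph{The scheme with random signs.} Take $\pi$ and $\alpha\in\Ac_\pi$ as in \eqref{ddpp}. Let $r_1,r_2,\dots$ be independent fair signs on an auxiliary space, independent of $W^0$. Define $Y_0=\xi$ and
\[
Y_{j+1}=Y_j+b_j\Delta+r_{j+1}\sqrt\Delta\,\sigma_jN_{j+1}+\sigma_{0,j}\big(W^0_{t_{j+1}}-W^0_{t_j}\big),
\]
where $b_j=b(Y_j,\alpha_{t_j})$, and likewise for $\sigma_j$, $\sigma_{0,j}$. We regard $Y_j$ as an $L^2$-valued function of $(W^0,r)$, and $\E$ as the expectation over $(W^0,r)$.

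For fixed $(W^0,r)$, the variable $r_{j+1}N_{j+1}$ is standard Gaussian and independent of $(\xi,Y_j)$. Hence $\Lc(Y_j)=\rho^\pi_j$ by \eqref{chain}, and multiplication by $N_{j+1}$ preserves the norms of $\sigma_j$ and $\sigma_j-\sigma(\xi,\alpha_{t_j})$.

Thanks to the signs, the last two terms of the recursion are martingale differences in $L^2$, and they are conditionally uncorrelated. So $\eta_j=Y_j-\xi$ satisfies $\E\|\eta_j\|^4\le Ch^2$, by Burkholder's inequality and Gronwall's lemma, and
\[
\E[q(\eta_{j+1})-q(\eta_j)]=\Delta\,\E\Big[\la P+Q\eta_j,b_j\ra+\tfrac12Q[\sigma_jN_{j+1}]+\tfrac12Q[\sigma_{0,j}]+\tfrac\Delta2Q[b_j]\Big].
\]
Replacing $Y_j$ by $\xi$ on the right and dropping the last term costs $O(\Delta\sqrt h)$. Summing over $j$,
\begin{equation}\label{sum}
\E\Big[\sum_{j<\ell}\hat f(Y_j,\alpha_{t_j})\Delta+q(\eta_\ell)\Big]=\Delta\sum_{j<\ell}\E\,H^{\alpha_{t_j}}_{N_{j+1}}(\xi,P,Q)+O(h^{3/2}).
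\end{equation}
The infimum over $\alpha$ of the main term on the right is $\Delta\sum_{k=1}^\ell H_{N_k}(\xi,P,Q)$. It lies between $h\inf_kH_{N_k}$ and $h\sup_kH_{N_k}$.

\smallskip
\noindent\textbf{2.} \emph{Conclusion.} Suppose that $v-\varphi$ has a maximum at $(t,\xi)$, and let $\eps>0$. For small $h$ and all $\eta\in L^2$,
\[
v(t+h,\xi+\eta)\le v(t,\xi)+h\,\partial_t\varphi(t,\xi)+q(\eta)+\eps(h+\|\eta\|^2)+C_\eps\|\eta\|^4 .
\]
This is Taylor's formula for small $\eta$, and follows from the growth of $v$ for the other $\eta$. Insert it in \eqref{ddpp} with $\eta=\eta_\ell$, use \eqref{sum}, and divide by $h$. Letting $h\to0$ and then $\eps\to0$ gives $\partial_t\varphi+\sup_kH_{N_k}\ge0$. Every subsequence of $(N_k)$ is admissible, so $\sup_k$ may be replaced by $\liminf_k$. At a minimum the inequalities are reversed, and we get $\partial_t\varphi+\limsup_kH_{N_k}\le0$. \qed

\subsection{Comparison principle}

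Let $u$ be a subsolution and $u'$ a supersolution, both bounded in absolute value by $K(1+\|\mu\|^2)$. We shall prove that $u\le u'$, which completes the proof of Theorem \ref{main}.

Put $u_+=u$ and $u_-=-u'$. For $\lambda\ge2K+2$ and a constant $\kappa$ to be fixed in Lemma \ref{lem:max}, let $\lambda_s=\lambda e^{\kappa(T-s)}$ and
\[
u^\lambda_\pm(s,\nu)=\sup_{\mu\in\Pc}\big[u_\pm(s,\mu)-\lambda_s\Wc^2(\mu,\nu)\big].
\]
Then $u_\pm\le u^\lambda_\pm\le K(1+2\|\nu\|^2)$, and $u^\lambda_\pm$ is lower semicontinuous. It is locally Lipschitz in $\nu$, since only $\mu$ with $\|\mu\|\le C(1+\|\nu\|)$ matter in the supremum.

Fix a finitely supported measure $\sum_ip_i\delta_{x_i}$, with $p_i>0$. Let $\Zc$ be the closed convex cone of all $z=(y_i,c_i)_i$, where $y_i\in\R^d$ and $c_i$ is a nonnegative symmetric $d\times d$ matrix. We view it in the Euclidean space that it spans. Define the Gaussian mixture $\nu_z=\sum_ip_i\,\mathcal N(y_i,c_i)$ and
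\[
U_\pm(s,z)=u_\pm^\lambda(s,\nu_z),\qquad M(z)=1+\|\nu_z\|^2,\qquad \delta(z)=\sum_ip_i\big(|y_i-x_i|^2+\operatorname{tr}c_i\big).
\]
The fixed measure is $\nu_{z_0}$, with $z_0=(x_i,0)_i$, and we put $M_0=M(z_0)$.

We freeze the coefficients there: $f^a=\hat f(\nu_{z_0},a)$, $b^a_i=b(x_i,\nu_{z_0},a)$, and likewise $\sigma^a_i$, $\sigma^a_{0,i}$. With $c^a_i=\sigma^a_i(\sigma^a_i)^\top$, the frozen dynamics are $z+Z^a_\tau\in\Zc$, where
\[
Z^a_\tau=\big(b^a_i\tau+\sigma^a_{0,i}W^0_\tau,\ c^a_i\tau\big)_i .
\]
Their space-time generator is
\[
\Lambda^a\psi=\partial_s\psi+b^a\cdot D_y\psi+\tfrac12D^2_y\psi[\sigma_0^a]+c^a\cdot D_c\psi .
\]
Its coefficients are constant in $(s,z)$ and bounded in $a$. So for large $L$, the function $w(s,z)=e^{L(T-s)}(1+|z|^4)$ satisfies $\Lambda^aw\le-1$ for all $a$.

The next lemma is the only place where the viscosity inequalities are used.

\begin{Lemma}\label{lem:max}
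There is $\kappa\ge1$, depending only on the constants in \emph{\textbf{(H1)}--\textbf{(H2)}}, such that the following holds with
\[
\Ec(z)=\kappa e^{\kappa T}\big(\lambda\,\delta(z)+M_0/\lambda\big).
\]
Let $0\le t_0<r\le T$ and $\eps>0$, and let $\psi(s,z)$ be of class $C^{1,2}$ for $s\in[t_0,r]$, with quadratic growth in $z$. If
\[
\inf_a(\Lambda^a\psi+f^a)\le-\Ec\quad\text{on }(t_0,r)\times\Zc,
\]
then $U_+-\psi-\eps w$ has the same supremum over $(t_0,r]\times\Zc$ as over $\{r\}\times\Zc$. The same is true of $U_--\psi-\eps w$ if instead $\sup_a(\Lambda^a\psi-f^a)\le-\Ec$.
\end{Lemma}

\noindent\textbf{Proof.} We treat $U_+$ first.

\smallskip
\noindent\textbf{1.} \emph{A maximum point.} Let $\tilde\psi=\psi+\eps w+\eps'/(s-t_0)$ with $\eps'>0$, so that $\Lambda^a\tilde\psi\le\Lambda^a\psi-\eps$. Put
\[
\Phi(\xi)=\max_{(s,z)\in(t_0,r]\times\Zc}\big[u_+(s,\xi)-\lambda_s\Wc^2(\Lc(\xi),\nu_z)-\tilde\psi(s,z)\big].
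\]
The bracket is continuous and at most $C-\|\xi\|^2-|z|^2-\eps'/(s-t_0)$. Hence the maximum is attained in a compact set, locally uniformly in $\xi$, and $\Phi$ is a continuous lift. Take $(\hat\xi,\beta)$ from Remark \ref{rem}(b), and a maximizer $(\hat s,\hat z)$ for $\Phi(\hat\xi)$.

It suffices to prove that $\hat s=r$ for small $\beta$. Indeed, letting $\beta\to0$ then gives
\[
\sup(U_+-\tilde\psi)=\sup\Phi\le\sup_z(U_+-\psi-\eps w)(r,z),
\]
and we let $\eps'\to0$. So suppose that $\hat s<r$.

\smallskip
\noindent\textbf{2.} \emph{A test function.} Take independent standard Gaussian vectors $N_0,N_1,\dots$ on $\tilde\Omega$. Replacing $(\hat\xi,\beta)$ by a copy and gluing an optimal coupling to it, we may assume that $\hat\xi$, $\beta$ and two further variables $I$, $X$ are functions of $N_0$, with these properties:
\begin{itemize}
\item $\tilde{\mathbb P}(I=i)=p_i$, and given $I=i$ the law of $X$ is $\mathcal N(\hat y_i,\hat c_i)$;
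\item $e=\hat\xi-X$ satisfies $\|e\|=\Wc(\Lc(\hat\xi),\nu_{\hat z})$.
\end{itemize}
In particular $(N_k)_{k\ge1}$ is admissible at $\hat\xi$.

Let $\Vc$ be the closed subspace of $L^2$ spanned by the variables $1_{\{I=i\}}(x+\gamma N_k)$, with $x\in\R^d$, $\gamma\in\R^{d\times n}$ and $k\ge1$. Given $I=i$, each $\zeta\in\Vc$ is Gaussian and independent of $X$. Let $z(\zeta)=(y(\zeta),c(\zeta))$ collect its conditional means and covariances. The map $y$ is linear, $c$ is quadratic, and both are continuous. The key identity is
\[
\Lc(X+\zeta)=\nu_{\hat z+z(\zeta)},\qquad\zeta\in\Vc .
\]
It bounds $\Wc(\Lc(\hat\xi+\eta),\nu_{\hat z+z(\zeta)})$ by $\|e+\eta-\zeta\|$, with equality when $\eta=\zeta=0$. Therefore, with
\[
\Gamma(s,\eta,\zeta)=\la\beta,\eta\ra+\lambda_s\|e+\eta-\zeta\|^2+\tilde\psi\big(s,\hat z+z(\zeta)\big),
\]
the function $u_+(s,\hat\xi+\eta)-\Gamma(s,\eta,\zeta)$ on $(t_0,r]\times L^2\times\Vc$ is maximal at $(\hat s,0,0)$. Write $\hat\lambda=\lambda_{\hat s}$. At this point the first two differentials of $\Gamma$ in $(\eta,\zeta)$ are
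\begin{align*}
\Gamma'(\eta,\zeta)&=\la\beta,\eta\ra+2\hat\lambda\la e,\eta-\zeta\ra+D_y\tilde\psi\cdot y(\zeta),\\
\Gamma''[\eta,\zeta]&=2\hat\lambda\|\eta-\zeta\|^2+R[\zeta],\qquad R[\zeta]:=D^2_y\tilde\psi[y(\zeta)]+2D_c\tilde\psi\cdot c(\zeta).
\end{align*}
Since $\Gamma(\hat s,0,\cdot)$ is minimal at $0$, we have $\Gamma'(0,\zeta)=0$ and $2\hat\lambda\|\zeta\|^2+R[\zeta]\ge0$. So the quadratic function $\zeta\mapsto4\hat\lambda\|\eta-\zeta\|^2+R[\zeta]$ is strongly convex on $\Vc$, and its minimizer $\Pi\eta$ is a bounded linear function of $\eta$. Set
\[
\varphi(s,\hat\xi+\eta)=\Gamma(s,\eta,\Pi\eta).
\]
Then $u_+-\varphi$ has a local maximum at $(\hat s,\hat\xi)$. To obtain a test function with a global maximum, add a constant so that $\varphi=u_+$ at this point, and glue $\varphi$ to $K(1+\|\xi\|^2)$ by a smooth cutoff. At $(\hat s,\hat\xi)$ we have $\partial_s\varphi=\partial_s\tilde\psi-\kappa\hat\lambda\|e\|^2$ and, for \emph{all} $\eta\in L^2$ and $\zeta\in\Vc$,
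\begin{equation}\label{jet}
\la D\varphi,\eta\ra=\Gamma'(\eta,\zeta),\qquad D^2\varphi[\eta]\le4\hat\lambda\|\eta-\zeta\|^2+R[\zeta].
\end{equation}

\noindent\textbf{3.} \emph{A contradiction.} Let $Y=x_I$, which has law $\nu_{z_0}$, and fix $a\in\bA$ and $k\ge1$. Apply the first relation in \eqref{jet} to $(\eta,\zeta)=(b(\hat\xi,a),b(Y,a))$. Apply the second to the columns of $(\sigma_0(\hat\xi,a),\sigma_0(Y,a))$ and to $(\sigma(\hat\xi,a)N_k,\sigma(Y,a)N_k)$. In each case $\zeta\in\Vc$ and $\|\eta-\zeta\|\le C\|\hat\xi-Y\|$. The corresponding values of $z(\zeta)$ are $(b^a,0)$, the columns of $\sigma_0^a$ paired with $0$, and $(0,c^a)$. So the terms in $\tilde\psi$ add up to $\Lambda^a\tilde\psi$, and
\begin{align*}
\partial_s\varphi+H^a_{N_k}(\hat\xi,D\varphi,D^2\varphi)\le{}&\Lambda^a\tilde\psi+f^a-\kappa\hat\lambda\|e\|^2+C\hat\lambda\big(\|e\|^2+\|\hat\xi-Y\|^2\big)\\
&+|\hat f(\hat\xi,a)-f^a|+C\|\beta\|(1+\|\hat\xi\|).
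\end{align*}
By \eqref{lip} and Young's inequality, $|\hat f(\hat\xi,a)-f^a|\le C(\hat\lambda\|\hat\xi-Y\|^2+M_0/\lambda)$. Moreover $\|X-Y\|^2=\delta(\hat z)$, so $\|\hat\xi-Y\|^2\le2\|e\|^2+2\delta(\hat z)$. These constants $C$ depend only on \textbf{(H1)}--\textbf{(H2)}. We fix $\kappa$ large in terms of them, so that the terms in $\|e\|^2$ are absorbed. For small $\beta$ we obtain
\begin{equation}\label{key}
\partial_s\varphi+H^a_{N_k}(\hat\xi,D\varphi,D^2\varphi)\le(\Lambda^a\psi+f^a+\Ec)(\hat s,\hat z)-\eps/2\qquad\text{for all }a,k.
\end{equation}
Taking the infimum over $a$ gives $\partial_s\varphi+H_{N_k}\le-\eps/2$ for all $k$. This contradicts the subsolution property.

The function $u_-$ satisfies the subsolution inequality with $\hat f$ replaced by $-\hat f$ and $\inf_a$ by $\sup_a$. The same proof gives \eqref{key} with $-\hat f$, and we take the supremum over $a$. \qed

\begin{Proposition}\label{comp}
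We have $u\le u'$ on $[0,T]\times\Pc$.
\end{Proposition}

\noindent\textbf{Proof.} Put
\[
\Theta(s)=\sup_{\nu\in\Pc}\frac{\max\big(u^\lambda_+(s,\nu)+u^\lambda_-(s,\nu),\,0\big)}{1+\|\nu\|^2}<\infty .
\]
We claim that, for $0<h\le1/4$ and $2h\le r\le T$,
\begin{equation}\label{step}
\Theta(r-h)\le\Theta(r)+Ch\big(\Theta(r)+\lambda h+1/\lambda\big).
\end{equation}
In this proof $C$ and $C_0$ depend only on $T$ and \textbf{(H1)}--\textbf{(H2)}. By continuity in $\nu$, it suffices to estimate the quotient at a finitely supported measure $\nu_{z_0}$.

\smallskip
\noindent\textbf{1.} \emph{Absorbing the error.} The functions $\delta$ and $M$ are quadratic in $y$ and affine in $c$. Direct computation gives a constant $C_0$ such that, for all $a$,
\[
\Lambda^a\delta\le\delta+C_0M_0,\qquad\Lambda^aM\le\delta+C_0M_0,\qquad\Ec\le C_0(\lambda\delta+M_0/\lambda).
\]
Let $A_1=\Theta(r)+2C_0\lambda$ and $A_2=C_0\big(\Theta(r)/2+2hA_1+1/\lambda\big)$, and set
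\[
\chi(s,z)=\tfrac12\Theta(r)M(z)+(r-s)\big(A_1\delta(z)+A_2M_0\big).
\]
Then $\Lambda^a\chi\le-\Ec$ on $[r-2h,r]\times\Zc$ for all $a$, and $U_++U_-\le2\chi$ at $s=r$. Since $2\chi(r-h,z_0)=M_0(\Theta(r)+2hA_2)$, the claim follows once we show that
\begin{equation}\label{goal}
(U_++U_-)(r-h,z_0)\le2\chi(r-h,z_0).
\end{equation}

\noindent\textbf{2.} \emph{A mean value inequality.} Let $V=U_+-\chi$, extended by $0$ for $z\notin\Zc$. For $a\in\bA$, $z\in\Zc$ and $r-2h<s<s'\le r$, we show that
\begin{equation}\label{mv}
V(s,z)\le\E\,V(s',z+Z^a_{s'-s})+(s'-s)f^a .
\end{equation}
Let $\Psi_j(z)=\int V(s',z+z')k_j(z')\,dz'$, where $k_j$ is a smooth probability density supported in $\Zc\cap\{|z'|<1/j\}$. These functions are smooth, have quadratic growth uniformly in $j$, and converge to $V(s',\cdot)$ locally uniformly on $\Zc$. The function
\[
\psi(s,z)=\chi(s,z)+\E\,\Psi_j(z+Z^a_{s'-s})+(s'-s)f^a
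\]
satisfies $\Lambda^a\psi+f^a=\Lambda^a\chi\le-\Ec$. Since $w\ge1+|z|^4$, we have $U_+-\psi-\eps w\le0$ at time $s'$ for large $j$. By Lemma \ref{lem:max}, the same holds on $(r-2h,s']\times\Zc$. Letting $j\to\infty$ and then $\eps\to0$ gives \eqref{mv}.

\smallskip
\noindent\textbf{3.} \emph{Testing the supersolution.} For $j>2/h$ and $s\in[r-3h/2,r]$, let
\[
V_j(s,z)=\iint V(s-\tau,z+z')\,\theta_j(\tau)k_j(z')\,d\tau\,dz',
\]
where $\theta_j$ is a smooth probability density supported in $(0,1/j)$. The function $V_j$ is smooth, and it and its derivatives have quadratic growth. It inherits \eqref{mv}, because $Z^a$ and $f^a$ do not depend on $(s,z)$. Letting $s'\downarrow s$ gives $\Lambda^aV_j+f^a\ge0$ on $(r-3h/2,r)\times\Zc$, for every $a$. Hence $\psi=\chi-V_j$ satisfies $\sup_a(\Lambda^a\psi-f^a)\le-\Ec$, and Lemma \ref{lem:max} gives
\[
(U_--\chi+V_j-\eps w)(r-h,z_0)\le\sup_{z\in\Zc}(U_--\chi+V_j-\eps w)(r,z).
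\]
By \eqref{mv} with $s'=r$ and any fixed $a$, we have $V_j(r,\cdot)\le V(r,\cdot)+o(1)$ locally uniformly on $\Zc$, and the growth of $V_j$ is quadratic uniformly in $j$. Since $U_--\chi+V\le0$ at time $r$, the right side is nonpositive for large $j$. On the left, $\liminf_jV_j(r-h,z_0)\ge V(r-h,z_0)$ by lower semicontinuity. Letting $j\to\infty$ and then $\eps\to0$ proves \eqref{goal}, and hence \eqref{step}.

\smallskip
\noindent\textbf{4.} \emph{Conclusion.} We have $u_\pm(T,\cdot)\le\pm\hat g$. For large $\lambda$, \eqref{lip} and Young's inequality then give $u^\lambda_\pm(T,\nu)\le\pm\hat g(\nu)+C(1+\|\nu\|^2)/\lambda$, so $\Theta(T)\le C/\lambda$. For $0<t<T$, iterate \eqref{step} with $h=(T-t)/\ell$ and let $\ell\to\infty$. This gives $\Theta(t)\le C/\lambda$, and thus
\[
(u-u')(t,\nu)\le C(1+\|\nu\|^2)/\lambda .
\]
Let $\lambda\to\infty$. The cases $t=0$ and $t=T$ follow by continuity. \qed

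\section{The role of the auxiliary variable}\label{sec:N}

The two examples below explain the quantifiers in Definition \ref{def}. The dependence on $N$ does not show in \cite{PW} because their lifted It\^o formula is applied to test functions that are not lifts, for which it fails. For instance, if $\tilde B$ is a real Brownian motion on $\tilde\Omega$ and $\varphi(\xi)=\la\xi,\tilde B_T\ra$, then $\varphi(\tilde B_t)=t$, although $D^2\varphi=0$.

\medskip
\noindent\textbf{Example 1: existence fails for every fixed $N$.} Let $n=1$ and let $N$ be any centred variable of variance $1$. It is independent of $\xi=0$. Take $d=2$, $\bA=[0,1]$, $b=\sigma_0=0$, $f=0$ and $\sigma(x,\mu,a)=a(1,x_1)^\top$. Let $Z=N^2-1$ if $N$ is Gaussian, and $Z=0$ otherwise. For $\eta=(\eta_1,\eta_2)\in L^2$ and a large constant $L$, put
\[
\varphi(\eta)=L\big(\|\eta_1\|^2-\la\eta_1,N\ra^2\big)-\tfrac12\la\eta_1,N\ra^2+\la\eta_2,Z\ra,\qquad g(x,\mu)=\inf_{\Lc(\eta)=\mu}\varphi(\eta).
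\]
Assumption \textbf{(H1)} is clear, and \textbf{(H2)} follows from Remark \ref{rem}(a). The control $\alpha=0$ shows that $v\le\varphi$.

Starting from $\delta_0$, the measure $\rho_T$ is the law of $\eta=(\sqrt s\,G,\,s(G^2-1)/2)$, with $G$ standard Gaussian and $s=\int_t^T\alpha_r^2\,dr$. For any such $\eta\in L^2$, with $\varrho=\la G,N\ra$,
\[
\varphi(\eta)=s\Big[L(1-\varrho^2)-\tfrac12\varrho^2+\tfrac12\la G^2-1,Z\ra\Big].
\]
If $N$ is not Gaussian, $\varrho^2$ stays away from $1$, since $N$ is not an $L^2$ limit of Gaussian variables. If $N$ is Gaussian, the Cauchy-Schwarz inequality gives
\[
\la G^2-1,Z\ra=2-\tfrac12\|G^2-N^2\|^2\ge2-C\sqrt{1-\varrho^2}.
\]
In both cases the bracket is nonnegative for large $L$, uniformly in $G$. Hence $v(t,\delta_0)=0=\varphi(0)$, and $v-\varphi$ has a maximum at $(t,0)$. But at this point $\partial_t\varphi+H_N(0,D\varphi,D^2\varphi)=-1/2$, so the subsolution inequality with this $N$ is violated.

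\medskip
\noindent\textbf{Example 2: uniqueness fails if the variables may be chosen freely.} Suppose that, at the points covered by Definition \ref{def}, the inequalities are required only along \emph{some} sequence of centred variables of variance $1$ independent of $\xi$. Take $d=n=1$, $\sigma=1$, $b=\sigma_0=f=0$ and $g(x,\mu)=\cos x$. Then $v(t,\mu)=e^{-(T-t)/2}\hat g(\mu)$ is a solution in this weaker sense. We check that $u(t,\mu)=\hat g(\mu)$ is another one.

Let $u-\varphi$ have a maximum at $(t,\xi)$, so that $\partial_t\varphi\ge0$ there. Let $N^p$ be independent of $\xi$, equal to $\pm p^{-1/2}$ with probability $p/2$ each, and to $0$ otherwise. For $R>0$ and $\eta=R\sqrt p\,N^p$, we have $|\hat g(\xi\pm\eta)-\hat g(\xi)|\le2p$. Hence, as $p\to0$,
\[
-4p\le\varphi(t,\xi+\eta)+\varphi(t,\xi-\eta)-2\varphi(t,\xi)=R^2p\,\big(D^2\varphi[N^p]+o(1)\big).
\]
Since $R$ is arbitrary, $\liminf_{p\to0}(\partial_t\varphi+H_{N^p})\ge0$. The argument at minima is symmetric.

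\begin{thebibliography}{99}\small

\bibitem{BCEQTZ} E. Bayraktar, H. Cheung, I. Ekren, J. Qiu, H. M. Tai and X. Zhang, Viscosity solutions of fully second-order HJB equations in the Wasserstein space, arXiv:2501.01612.

\bibitem{BEHZ} E. Bayraktar, I. Ekren, X. He and X. Zhang, A comparison principle for Wasserstein PDEs with state- and law-dependent common noise, arXiv:2606.04377.

\bibitem{BEZ} E. Bayraktar, I. Ekren and X. Zhang, Comparison of viscosity solutions for a class of second order PDEs on the Wasserstein space, arXiv:2309.05040.

\bibitem{BL} C. Bertucci and P.-L. Lions, Non-linear Stegall's lemma and general Hamilton-Jacobi-Bellman equations on Wasserstein spaces, arXiv:2606.31297.

\bibitem{CTQ} H. Cheung, H. M. Tai and J. Qiu, Viscosity solutions of a class of second order Hamilton-Jacobi-Bellman equations in the Wasserstein space, arXiv:2312.10322.

\bibitem{CGKPR} A. Cosso, F. Gozzi, I. Kharroubi, H. Pham and M. Rosestolato, Master Bellman equation in the Wasserstein space: uniqueness of viscosity solutions, arXiv:2107.10535.

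\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{DJS} S. Daudin, J. Jackson and B. Seeger, Well-posedness of Hamilton-Jacobi equations in the Wasserstein space: non-convex Hamiltonians and common noise, arXiv:2312.02324.

\bibitem{DPT} M. F. Djete, D. Possama\"i and X. Tan, McKean-Vlasov optimal control: the dynamic programming principle, arXiv:1907.08860.

\bibitem{FGS} G. Fabbri, F. Gozzi and A. \'Swi\c{e}ch, \emph{Stochastic Optimal Control in Infinite Dimension}, Springer, 2017.

\bibitem{GMS} W. Gangbo, S. Mayorga and A. \'Swi\c{e}ch, Finite dimensional approximations of Hamilton-Jacobi-Bellman equations in spaces of probability measures, \emph{SIAM J. Math. Anal.} 53 (2021), 1320--1356.

\bibitem{K80} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.

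\bibitem{K00} N. V. Krylov, On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients, \emph{Probab. Theory Related Fields} 117 (2000), 1--16.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, A remark on regularization in Hilbert spaces, \emph{Israel J. Math.} 55 (1986), 257--266.

\bibitem{L83} P.-L. Lions, Optimal control of diffusion processes and Hamilton-Jacobi-Bellman equations, Part 2, \emph{Comm. Partial Differential Equations} 8 (1983), 1229--1276.

\bibitem{L89} P.-L. Lions, Viscosity solutions of fully nonlinear second-order equations and optimal stochastic control in infinite dimensions, III, \emph{J. Funct. Anal.} 86 (1989), 1--18.

\bibitem{PW} H. Pham and X. Wei, Dynamic programming for optimal control of stochastic McKean-Vlasov dynamics, \emph{SIAM J. Control Optim.} 55 (2017), 1069--1101; arXiv:1604.04057.

\bibitem{St} C. Stegall, Optimization of functions on certain subsets of Banach spaces, \emph{Math. Ann.} 236 (1978), 171--176.

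\bibitem{ZTZ} J. Zhou, N. Touzi and J. Zhang, Viscosity solutions for HJB equations on the process space, arXiv:2401.04920.

\end{thebibliography}

\end{document}
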